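\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}

\title{Lebesgue constants and Vandermonde singular values for the circular $\beta$-ensemble via matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study polynomial interpolation at the $n$ points of the circular $\beta$-ensemble. For every $\beta>0$ and $1\le p\le\infty$, we prove that the interpolation operator from $\ell^p$ to $L^p$ has norm $n^{\Psi+o(1)}$ with high probability, and we compute $\Psi$. We also determine every singular value of the Vandermonde matrix up to a factor $n^{o(1)}$. At the eigenvalues of a Haar unitary matrix, the Lebesgue constant is $n^{5/4+o(1)}$.
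\end{abstract}

\section{Introduction}

\subsection{Interpolation at eigenvalues, concretely}

The most familiar Vandermonde matrix is the Fourier matrix. Its nodes are the $n$th roots of unity, it is unitary after scaling, and interpolation at its nodes has a Lebesgue constant of order $\log n$. The following MATLAB lines replace the roots of unity by the eigenvalues of a Haar unitary matrix, and plot the singular values.
\begin{verbatim}
  [Q,R] = qr(randn(n)+1i*randn(n));  z = eig(Q*diag(sign(diag(R))));
  V = z.^(0:n-1)/sqrt(n);            loglog(sort(svd(V)))
\end{verbatim}
Eigenvalues repel one another and are spread very evenly, so one might hope that $V$ is still well conditioned. Two things can go wrong:
\begin{itemize}
\item two nodes may be unusually close, which makes two rows of $V$ almost equal;
\item many nodes may drift slightly in the same direction, leaving one arc a few nodes short and another with a few too many.
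\end{itemize}
The closest pair is at distance of order $n^{-4/3}$ \cite{BB}, and this accounts for a singular value of order $n^{-1/3}$. We will show that the second effect is much stronger. Up to factors $n^{o(1)}$, the $k$th smallest singular value of $V$ is $k/n$, and the Lebesgue constant is $n^{5/4}$.

\subsection{The circular $\beta$-ensemble}

We work with an arbitrary strength of repulsion. Let $\T$ be the unit circle, with arc length normalized to have total mass $1$. For $\beta>0$, the circular $\beta$-ensemble is the random configuration $z_1,\dots,z_n\in\T$ with density proportional to
\[
\prod_{j<k}|z_j-z_k|^\beta .
\]
The values $\beta=1,2,4$ give Dyson's three circular ensembles, and $\beta=2$ is the example above. The density is a power of $|\det V|$, so the family runs from independent nodes ($\beta=0$) to Fekete points ($\beta=\infty$).

Killip and Nenciu \cite{KN} found a five-diagonal unitary model for this ensemble, a counterpart of the tridiagonal models of \cite{DE}. It is built from independent random variables. All we need from it is the recursion for the characteristic polynomial in Table \ref{model}. Their theorem, with the coefficients listed in reverse order as in \cite{KS}, states that $\chi_n$ is a polynomial of degree $n$ whose zeros form a circular $\beta$-ensemble. Thus $|\chi_n(z)|=\prod_j|z-z_j|$.

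\begin{table}[ht]
\caption{The Killip--Nenciu recursion. The variables $\eta,\alpha_0,\alpha_1,\dots$ are independent.}\label{model}
\begin{center}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l||l|}\hline
Coefficients & $\alpha_k$ rotation invariant, $|\alpha_k|^2\sim\mathrm{Beta}\big(1,\frac{\beta(k+1)}2\big)$;\quad $\eta$ uniform on $\T$\\ \hline
Start & $F_0(z)=1$,\qquad $y_0(z)=z$\\ \hline
Step & $F_{k+1}=F_k\,(1-\alpha_ky_k)$,\qquad $y_{k+1}=z\,(y_k-\bar\alpha_k)/(1-\alpha_ky_k)$\\ \hline
Polynomial & $\chi_n=F_{n-1}\,(1-\eta\, y_{n-1})$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Statements of results}

Let $\cL$ be the operator which sends $f\in\mathbb C^n$ to the polynomial of degree less than $n$ with value $f_j$ at $z_j$:
\begin{equation}\label{lagrange}
\cL f=\sum_{j=1}^nf_j\ell_j,\qquad \ell_j(z)=\frac{\chi_n(z)}{(z-z_j)\chi_n'(z_j)} .
\end{equation}
Give $\mathbb C^n$ the norm $(\frac1n\sum|f_j|^p)^{1/p}$, and let $\Lambda_{n,p}$ be the norm of $\cL$ as a map into $L^p(\T)$. Here and below, a $p$-mean with $p=\infty$ is a maximum. Then $\Lambda_{n,\infty}$ is the Lebesgue constant, and $\Lambda_{n,2}=\|V^{-1}\|$, where
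\[
V=n^{-1/2}\,\big(z_j^{\,k}\big)_{1\le j\le n,\ 0\le k<n}.
\]

For deterministic, uniformly separated nodes and $1<p<\infty$, boundedness of $\Lambda_{n,p}$ is governed by a Muckenhoupt condition on $|\chi_n|^p$ \cite{CZ,MS}. Austin and Trefethen \cite{AT} bound the Lebesgue constant when each node moves from a root of unity by less than half a spacing. The $\beta$-ensemble is neither uniformly separated nor that close to a grid. For independent nodes, Tucci and Whiting \cite{TW} showed that the smallest singular value of $V$ is exponentially small in $\sqrt n$.

For $\beta$-ensembles, exchanging $z$ and $z_j$ in the density gives $E\int_\T|\ell_j|^\beta=1$. Identities of this kind are used in \cite{CMMO} to prove equidistribution, and in \cite{AR,AMR} to study sampling and interpolation when $\beta$ grows like $\log n$. At $\beta=2$ one obtains $E\|V^{-1}\|_F^2=n^2$, as in volume sampling \cite{AB}. Hence $\Lambda_{n,2}=O(n)$ and $\Lambda_{n,\infty}=O(n^{3/2})$ in probability. To our knowledge, the true growth rate of the Lebesgue constant has not been found for any fixed $\beta>0$.

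Much more is known about the numerator in \eqref{lagrange}. Its maximum and its $L^p$ norms were predicted by Fyodorov, Hiary and Keating \cite{FHK}. The leading exponents were proved in \cite{ABB} for $\beta=2$; see \cite{CMN,Lam} for general $\beta$. They are given by the function $\psi$ below.

\begin{definition}
For $1\le p\le\infty$, let $p^*$ be the conjugate exponent, and put
\[
\psi(p)=\begin{cases}\dfrac{p}{2\beta},& p\le\sqrt{2\beta},\\[3mm] \sqrt{\dfrac2\beta}-\dfrac1p,& p\ge\sqrt{2\beta},\end{cases}
\qquad\qquad \Psi_p=\psi(p)+\psi(p^*).
\]
\end{definition}

\begin{theorem}\label{main1}
For every $\beta>0$ and $1\le p\le\infty$, as $n\to\infty$,
\[
\frac{\log\Lambda_{n,p}}{\log n}\longrightarrow\Psi_p\qquad\text{in probability.}
\]
In particular, the exponent of the Lebesgue constant is $\sqrt{2/\beta}+1/(2\beta)$ for $\beta\ge1/2$, and $2\sqrt{2/\beta}-1$ for $\beta\le1/2$.
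\end{theorem}

\begin{theorem}\label{main2}
Let $\beta>0$, and let $\sigma_1\le\dots\le\sigma_n$ be the singular values of $V$. As $n\to\infty$,
\[
\frac1{\log n}\,\max_{1\le k\le n}\Big|\log\sigma_k-\Psi_2\log\frac kn\Big|\longrightarrow0\qquad\text{in probability.}
\]
In particular, the condition number of $V$ has exponent $\Psi_2$, which is $2/\beta$ for $\beta\ge2$, and $2\sqrt{2/\beta}-1$ for $\beta\le2$.
\end{theorem}

\begin{remark}
For $\beta=1,2,4$, the exponents of the Lebesgue constant are $\sqrt2+\frac12$, $\frac54$ and $\frac1{\sqrt2}+\frac18$. Those of the condition number are $2\sqrt2-1$, $1$ and $\frac12$.
\end{remark}

Knowing the norms of $\chi_n$ is not enough to prove these theorems. The factor $1/(z-z_j)$ in \eqref{lagrange} gives arcs of every length a chance to dominate. So we must control averages of $|\chi_n|$ and of $1/|\chi_n'(z_j)|$ on all arcs at once, and close pairs of nodes give the second quantity a heavy tail.

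In Section \ref{field} we use the matrix model to compare $\log|\chi_n|$ with a Gaussian field. We prove the upper bounds on $\cL$ in Section \ref{upper}, and the lower bounds in Section \ref{lower}.

Throughout, $\beta$ and $p$ are fixed and $n$ is large. We write $A\asymp B$ if $A/B$ lies between positive constants, and $A\preceq B$ if $A\le n^{o(1)}B$ with a deterministic $o(1)$. Constants and $o(1)$ terms may depend on fixed exponents, but never on the points or arcs involved. ``With high probability'' means with probability tending to $1$. Markov's inequality gives the following principle for nonnegative variables $Z_1,\dots,Z_M$ with $M\le n^4$:
\begin{equation}\label{tame}
\begin{gathered}
\text{if }\max_iE Z_i^q\preceq1\text{ for every fixed integer }q\ge1,\\
\text{then }\max_iZ_i\preceq1\text{ with high probability.}
\end{gathered}
\end{equation}

\section{The characteristic polynomial and a Gaussian field}\label{field}

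\subsection{The limit of the recursion}

Let $\cF_k$ be generated by $\alpha_0,\dots,\alpha_{k-1}$. In the closed unit disc $|y_k(z)|\le|z|$, with equality on $\T$, and $F_k$ has no zeros. Since the $\alpha_l$ are rotation invariant, the conditional law of $(|y_l|,|1-\alpha_ly_l|)_{l\ge k}$ given $\cF_k$ depends only on $|z|$ and $|y_k|$.

For real $t$, the mean of $|1-\xi|^t$ over the circle $|\xi|^2=v$ is
\[
\varphi_t(v)=\sum_{l\ge0}\binom{t/2}{l}^2v^l,\qquad 0\le v\le1 .
\]
This function is nondecreasing and convex, $\varphi_t(0)=1$, and $\varphi_t(1)<\infty$ if $t>-1$. With $b=\beta(k+1)/2$ and $t>-1-b$, Gauss's summation formula gives
\begin{equation}\label{onestep}
E|1-\alpha_k|^t=\frac{\Gamma(1+b)\Gamma(1+b+t)}{\Gamma(1+b+t/2)^2}=1+\frac{t^2}{2\beta(k+1)}+O\big((k+1)^{-2}\big).
\end{equation}
Multiplying over $k$, we recover the known moment estimate (see \cite{KeS})
\begin{equation}\label{moments}
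E|\chi_n(x)|^t\asymp E|F_n(x)|^t\asymp n^{t^2/(2\beta)},\qquad x\in\T,\ t>-1 .
\end{equation}

Inside the disc, the variables $y_k$ eventually become small.

\begin{lemma}\label{ysmall}
For each integer $q\ge1$ there is a $C$ such that $E|y_k(\zeta)|^{2q}\le C(M/k)^q$ whenever $k\ge1$, $M\ge1$ and $|\zeta|\le1-1/M$.
\end{lemma}

\begin{proof}
Write $y=y_k$ and $\alpha=\alpha_k$. Then
\[
|y_{k+1}|^2=|\zeta|^2\Big(|y|^2-2(1-|y|^2)\re(\alpha y)+O(|\alpha|^2)\Big),
\]
with an absolute constant. For $|\alpha|\le1/2$ this is a Taylor expansion, and otherwise all terms are bounded. Raise the bracket to the power $q$. The term linear in $\alpha$ has conditional mean zero. Apart from $|y|^{2q}$, the other terms are $O(|y|^{2q-i}|\alpha|^i)$ with $2\le i\le2q$. As $E|\alpha|^i=O((k+1)^{-i/2})$, Young's inequality bounds their total conditional mean by $|y|^{2q}/(2M)+CM^{q-1}(k+1)^{-q}$. Therefore $e_k=E|y_k|^{2q}$ satisfies
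\[
e_{k+1}\le\Big(1-\frac1{2M}\Big)e_k+CM^{q-1}(k+1)^{-q}.
\]
Iterating from $e_{\lfloor k/2\rfloor}\le1$ gives $e_k\le e^{-k/(4M)}+2C(2M/k)^q$, which suffices.
\end{proof}

The first assertion of the next lemma is due to Chhaibi and Najnudel \cite{CN}. Related Gaussian approximations appear in \cite{Lam,LN}. We include a proof of the form we need.

\begin{lemma}\label{limit}
For $|\zeta|<1$, $\log|F_k(\zeta)|$ converges almost surely to $X(\zeta)$, where $X$ is a centered Gaussian field with
\[
\Cov(X(\zeta),X(\zeta'))=-\frac1\beta\log|1-\zeta\overline{\zeta'}| .
\]
For each real $t$ there are $k_0$ and $C$ such that
\begin{equation}\label{remainder}
E\exp\big(t(X(\zeta)-\log|F_k(\zeta)|)\big)\le C,\qquad k\ge k_0,\quad|\zeta|\le1-\frac1{2k}.
\end{equation}
\end{lemma}

\begin{proof}
The increments $\log(1-\alpha_ky_k)$ have conditional mean zero. For $|\zeta|\le1-1/M$, their second moments are at most $2E|\alpha_k|^2E|y_k|^2=O(M/k^2)$. So $\log F_k(\zeta)$ converges almost surely, and in $L^2$ locally uniformly in $\zeta$. By Cauchy's formula its Taylor coefficients converge in $L^2$, and the limit has the form $\sum_{l\ge1}g_l\zeta^l$.

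By Lemma \ref{ysmall}, $\log\chi_n$ has the same limit. Hence $g_l$ is the limit of $-\frac1l\sum_j\bar z_j^{\,l}$. Any finite set of the power sums $\sum_jz_j^l$, $l\ge1$, converges in law to independent circular complex Gaussians of variances $2l/\beta$ \cite{JM}. This identifies the law of $X=\re\sum g_l\zeta^l$.

For \eqref{remainder}, convexity of $\varphi_{2t}$ and \eqref{onestep} give, for large $l$,
\[
E\big[\,|1-\alpha_ly_l|^{2t}\mid\cF_l\big]\le1+|y_l|^2\big(E|1-\alpha_l|^{2t}-1\big)\le\exp(C'|y_l|^2/l).
\]
Let $R=X(\zeta)-\log|F_k(\zeta)|$ and $S=\sum_{l\ge k}|y_l|^2/l$. Fatou's lemma, applied to the resulting supermartingale, shows that $Ee^{2tR-C'S}\le1$. By Cauchy--Schwarz, $Ee^{tR}\le(Ee^{C'S})^{1/2}$.

Split $S=\sum_{i\ge0}S_i$ according to $2^ik\le l<2^{i+1}k$. Then $S_i\le1$, and Lemma \ref{ysmall} with $M=2k$ gives $ES_i^q=O(2^{-iq})$. If $S>j+4$, then $S_i>2^{-i/2}$ for some $i\ge j$. Hence $P(S>j+4)=O(2^{-jq/2})$ for every $q$, and $Ee^{C'S}$ is bounded.
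\end{proof}

\subsection{Dyadic arcs}

We first choose a resolution. There is a sequence $N=2^K\le n$, with $N=n^{1-o(1)}$, such that for every fixed $t>0$
\begin{equation}\label{lastfactor}
E(1-|y_k(\zeta)|)^{-t}=O(1),\qquad k\in\{n-2,n-1\},\quad|\zeta|\le1-1/N .
\end{equation}
Indeed, the left side is at most $2^t+n^tP(|y_k|>1/2)$. Suppose $N\le n^{1-1/i}$ and $t\le i$. Lemma \ref{ysmall} with $q=i^2+i$ shows that the second term is at most $1$ once $n$ exceeds a threshold depending on $i$. Let $i=i(n)\to\infty$ slowly enough, and take for $N$ the largest power of $2$ not exceeding $n^{1-1/i}$.

Since $1-|y|\le|1-\eta y|\le2$, the bounds \eqref{remainder} and \eqref{lastfactor} imply
\begin{equation}\label{coupling}
E\exp\big(t(\log|\chi_n(\zeta)|-X(\zeta))\big)=O(1)
\end{equation}
for every real $t$ if $|\zeta|\le1-1/N$, and for every $t>0$ if $|\zeta|\le\varrho:=1-1/n$.

\begin{definition}
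For $0\le\nu\le K$, cut $\T$ into $2^\nu$ equal half-open arcs, starting at $1$. These are the \emph{dyadic arcs} of level $\nu$, and those of level $K$ are the \emph{leaves}. For a dyadic arc $J$ of length $|J|$ and center $x_J$, put
\[
m_J=N|J|,\qquad\zeta_J=(1-|J|)\,x_J,\qquad X_J=X(\zeta_J),\qquad Y_J=\log|\chi_n(\zeta_J)| .
\]
Let $\delta(J,J')$ be the largest of $|J|$, $|J'|$ and the arc distance between the centers.
\end{definition}

Thus $m_J$ counts the leaves in $J$. Since $|1-\zeta_J\bar\zeta_{J'}|\asymp\delta(J,J')$,
\begin{equation}\label{cov}
\Cov(X_J,X_{J'})=-\frac1\beta\log\delta(J,J')+O(1).
\end{equation}
In particular, for $J\subset I$ the variance of $X_J-X_I$ is $\frac1\beta\log(m_I/m_J)+O(1)$.

Let $L$ be a centered Gaussian of variance $O(\log n)$, and let $\Theta\ge0$ have every moment $O(1)$. H\"older's inequality, with exponent $1+\epsilon$ on $e^L$ and $\epsilon$ arbitrarily small, gives
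\begin{equation}\label{holder}
E[e^L\Theta]\preceq Ee^L .
\end{equation}
Together with \eqref{coupling} this yields, for fixed real $t_1,\dots,t_r$,
\begin{equation}\label{Ymoments}
E\exp\Big(\sum_it_iY_{J_i}\Big)\preceq E\exp\Big(\sum_it_iX_{J_i}\Big).
\end{equation}

\begin{lemma}\label{good}
With high probability, the following hold for all leaves $J$:
\begin{enumerate}
\item[(a)] $|\chi_n(\varrho z)|\preceq e^{Y_J}$ for all $z\in J$;
\item[(b)] the number of nodes in $J$ is $\preceq1$.
\end{enumerate}
Moreover, $\|V\|\preceq1$ with high probability.
\end{lemma}

\begin{proof}
For $z\in J$, the variance of $X(\varrho z)-X_J$ is $O(1+\log(n/N))=o(\log n)$. By \eqref{coupling}, every positive moment of $|\chi_n(\varrho z)|e^{-Y_J}$ is $\preceq1$. Apply \eqref{tame} to $n^2$ equally spaced points in each leaf. The angular derivative of $\log|\chi_n(\varrho z)|$ is at most $n^2$ in absolute value, so (a) follows.

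For (b), write $|\rho x_J-z|^2=\rho\big((1-\rho)^2/\rho+|x_J-z|^2\big)$ for $z\in\T$. When $\rho$ goes from $1-1/N$ to $1-2/N$, the bracket increases. If $z\in J$, it increases by a factor of at least $(4+\pi^2)/(1+\pi^2)$. Taking the product over the nodes, we get, with $c>0$,
\[
c\,\#\{j:z_j\in J\}\le\log|\chi_n((1-2/N)x_J)|-Y_J+O(n/N).
\]
The corresponding difference of values of $X$ has bounded variance. By \eqref{coupling} and \eqref{tame}, with high probability the right side is at most $o(\log n)+O(n/N)$ for all leaves.

Finally, a polynomial $P$ of degree less than $n$ satisfies $\sup_J|P|^2\le N\int_J|P|^2+4\pi\int_J|PP'|$ and $\|P'\|_2\le n\|P\|_2$. Summing over the leaves and using (b) gives $\frac1n\sum_j|P(z_j)|^2\preceq\|P\|_2^2$.
\end{proof}

\subsection{The derivative at a node}

Let $J(j)$ be the leaf containing $z_j$. The effect of nearby nodes on $\chi_n'(z_j)$ is measured by
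\[
u_j=\frac{n\,e^{Y_{J(j)}}}{|\chi_n'(z_j)|}.
\]
We will show that moments of $u_j$ of order below $\beta+1$ cost only a factor $n^{o(1)}$, even when the field is tilted. The form of the density gives, for $f\ge0$ and with $\mathcal Z$ the zero set of $\chi_{n-1}$,
\begin{equation}\label{palm}
E\sum_jf\big(z_j,\{z_k\}_{k\ne j}\big)=\frac{n}{E|\chi_{n-1}(1)|^\beta}\int_\T E\big[f(x,\mathcal Z)\,|\chi_{n-1}(x)|^\beta\big]\,dx .
\end{equation}
By \eqref{palm}, \eqref{moments} and Cauchy--Schwarz, the probability that two nodes are within distance $\epsilon$ is $O(n^{1+\beta/2}(n\epsilon)^{1/2})$. Hence the event
\[
\cG=\{|z_j-z_k|\ge n^{-\beta-4}\text{ for all }j\ne k\}
\]
has high probability.

\begin{proposition}\label{node}
Fix $0\le a<\beta+1$ and real $t_1,\dots,t_r$. For every leaf $J$ and all dyadic arcs $J_1,\dots,J_r$,
\[
E\Big[\mathbf 1_\cG\sum_{z_j\in J}u_j^a\,\exp\Big(\sum_{i=1}^rt_iY_{J_i}\Big)\Big]\preceq E\exp\Big(\sum_{i=1}^rt_iX_{J_i}\Big).
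\]
\end{proposition}

The proof needs a moment bound in which one point is allowed to be very close to the circle.

\begin{lemma}\label{boundary}
Fix $c>-1$ and real $t_0,\dots,t_r$. Let $x\in\T$, $\omega=(1-n^{-\beta-5})x$ and $|\zeta_i|\le1-1/N$, and put $L=\sum_it_iX(\zeta_i)$. Then
\[
E\Big[|\chi_{n-1}(\omega)|^c\prod_i|\chi_{n-1}(\zeta_i)|^{t_i}\Big]\preceq n^{c^2/(2\beta)}\prod_i|x-\zeta_i|^{-ct_i/\beta}\;Ee^L .
\]
\end{lemma}

\begin{proof}
Let $k=n-2$ and $T=\prod_i|F_k(\zeta_i)|^{t_i}(1-|y_k(\zeta_i)|)^{-|t_i|}$. Averaging over $\eta$ bounds the left side by $\varphi_c(1)\,E[|F_k(\omega)|^cT]$.

The recursion is linear in the pair $(F_l,F_ly_l)$. So for $l>k$ we have $F_l(\omega)/F_k(\omega)=A+By_k(\omega)$, where $A$ and $B$ depend only on $\omega$ and $\alpha_k,\dots,\alpha_{l-1}$. This expression is nonzero for every starting value $y_k$ in the closed disc, so $|B|<|A|$. The conditional law of its modulus depends only on $|y_k|$, and we may therefore average over the argument of $y_k$. Since $1\le\varphi_c\le\varphi_c(1)$, this gives
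\[
E|A|^c\le E\big[\,|F_l(\omega)/F_k(\omega)|^c\mid\cF_k\big]\le\varphi_c(1)\,E|A|^c .
\]
As $T$ is $\cF_k$-measurable, it follows that
\[
\frac{E[|F_k(\omega)|^cT]}{E|F_k(\omega)|^c}\le\varphi_c(1)\frac{E[|F_l(\omega)|^cT]}{E|F_l(\omega)|^c}
\ \xrightarrow[l\to\infty]{}\ \varphi_c(1)\frac{E[e^{cX(\omega)}T]}{Ee^{cX(\omega)}} .
\]
In this limit $n$ is fixed, $T$ is bounded, and Lemma \ref{limit} provides uniform integrability.

By \eqref{remainder} and \eqref{lastfactor}, all positive moments of $Te^{-L}$ are $O(1)$. By \eqref{holder}, the last ratio is
\[
\preceq\frac{Ee^{cX(\omega)+L}}{Ee^{cX(\omega)}}=Ee^L\prod_i|1-\omega\bar\zeta_i|^{-ct_i/\beta},
\]
and $|1-\omega\bar\zeta_i|\asymp|x-\zeta_i|$. Finally, $|F_k|^c$ is subharmonic because $F_k$ has no zeros, and its expectation is radial. Thus $E|F_k(\omega)|^c\le E|F_k(1)|^c$, and \eqref{moments} applies.
\end{proof}

\noindent\textit{Proof of Proposition \ref{node}.}
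Apply \eqref{palm} with $z_j=x$. Then $|\chi_n'(z_j)|$ becomes $|\chi_{n-1}(x)|$, and $|\chi_n(\zeta)|$ becomes $|x-\zeta||\chi_{n-1}(\zeta)|$. On $\cG$, each ratio $|\omega-z_k|/|x-z_k|$ is within $1/n$ of $1$, so $|\chi_{n-1}(x)|\asymp|\chi_{n-1}(\omega)|$.

Use Lemma \ref{boundary} with $c=\beta-a$, $t_0=a$, $\zeta_0=\zeta_J$ and $\zeta_i=\zeta_{J_i}$. The powers of $n$ combine to
\[
n^{1-\beta/2}\cdot|J|\cdot n^a\cdot n^{(\beta-a)^2/(2\beta)}\preceq n^{a^2/(2\beta)} .
\]
With $L'=\sum_{i\ge1}t_iX_{J_i}$, the expectation in the proposition is therefore
\[
\preceq n^{a^2/(2\beta)}\;\sup_{x\in J}\prod_{i\ge0}|x-\zeta_i|^{at_i/\beta}\;Ee^{aX_J+L'} .
\]
For $x\in J$ we have $|x-\zeta_0|\asymp1/N$ and $|x-\zeta_i|\asymp\delta(J,J_i)$. By \eqref{cov},
\[
Ee^{aX_J+L'}\asymp N^{a^2/(2\beta)}\prod_{i\ge1}\delta(J,J_i)^{-at_i/\beta}\;Ee^{L'}.
\]
After cancellation, what is left is $(n/N)^{a^2/(2\beta)}Ee^{L'}\preceq Ee^{L'}$. \qed

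\section{The upper bounds}\label{upper}

\subsection{Cutting the operator into blocks}

Write $\Psi=\Psi_p$. Call two dyadic arcs of the same level \emph{neighbors} if they are equal or adjacent. A \emph{block} is a pair $(I,I')$ of arcs of the same level, of one of two kinds:
\begin{itemize}
\item \emph{far}: $I$ and $I'$ are not neighbors, but their parents are;
\item \emph{near}: $I$ and $I'$ are neighboring leaves.
\end{itemize}
The sets $I\times I'$ partition $\T^2$. Each arc occurs at most six times as $I$ and six times as $I'$. This is the decomposition of the fast multipole method \cite{GR}; see \cite{Pan} for low rank approximation in the study of Vandermonde matrices. To each block we attach the quantity
\[
B(I,I')=\Big(\frac1{|I|}\int_I|\chi_n(\varrho z)|^p\Big)^{1/p}\Big(\frac1{n|I'|}\sum_{z_j\in I'}\Big|\frac n{\chi_n'(z_j)}\Big|^{p^*}\Big)^{1/p^*},
\]
a discrete version of the product in the Muckenhoupt condition. Both upper bounds come from one estimate.

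\begin{Claim}\label{blocks}
With high probability, $\displaystyle\sum_{(I,I')}B(I,I')^{1/\Psi}\preceq n$.
\end{Claim}

\noindent\textit{\textbf{Idea of the proof.}} On an arc made of $m$ leaves, $B$ is typically about $m^\Psi$. There are about $n/m$ such arcs, so typical blocks contribute about $n$ at each level. The difficulty is to exclude exceptional blocks. We show that a sum over leaves can be exceptionally large only if the field is exceptional on a single subarc. This turns a high, possibly fractional, moment of the sum into a first moment, which involves only one node.

\subsection{Sums over leaves}\label{sums}

Fix a sign $\pm$, an exponent $0<s\le\sqrt{2\beta}$, and one of the two fields $Z\in\{X,Y\}$. Given a dyadic arc $I$, define for dyadic $J\subset I$
\[
w(J)=\Big(\frac{m_J}{m_I}\Big)^{1+s^2/(2\beta)}e^{\pm s(Z_J-Z_I)},\qquad
\bar w(J)=\max_{J\subset J'\subset I}w(J'),
\]
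and let
\[
D_I=\sum_{\text{leaves }J\subset I}\frac{w(J)}{\bar w(J)} .
\]
Note that $\bar w(J)\ge w(I)=1$.

\begin{lemma}\label{D}
For every integer $q\ge1$, $ED_I^q\preceq1$.
\end{lemma}

\begin{proof}
Expand $D_I^q$ as a sum over leaves $J_1,\dots,J_q\subset I$. Let $d_i$ be the minimum of $m_I$ and the numbers $N\delta(J_i,J_l)$ with $l<i$. Let $J_i'$ be the dyadic arc containing $J_i$ with $d_i/2<m_{J_i'}\le d_i$. Then
\[
\frac{w(J_i)}{\bar w(J_i)}\le\frac{w(J_i)}{w(J_i')}\le C\,d_i^{-1-s^2/(2\beta)}\,e^{\pm s(Z_{J_i}-Z_{J_i'})}.
\]
By \eqref{Ymoments}, it is enough to bound the expected product of the right sides for $Z=X$.

The increment $X_{J_i}-X_{J_i'}$ has variance $\frac1\beta\log d_i+O(1)$. If $l<i$ and $Q$ is a dyadic arc containing $J_l$, then $2\delta(J_i,Q)\ge\delta(J_i,J_l)\ge|J_i'|$, and hence $\delta(J_i,Q)\asymp\delta(J_i',Q)$. By \eqref{cov}, two different increments have covariance $O(1)$. The expected product is therefore $O(\prod_id_i^{-1})$. Sum over $J_q$, then $J_{q-1}$, and so on. Each sum is $O(\log N)$.
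\end{proof}

We also need one Gaussian computation. Let $s\le a\le2\beta/s$, let $J$ be a leaf, and let $J\subset J'\subset I$. The random part of $w(J)w(J')^{a/s-1}$ is
\[
\exp\big(\pm s(Z_J-Z_{J'})\pm a(Z_{J'}-Z_I)\big).
\]
For $Z=X$, the two increments have covariance $O(1)$, and collecting powers gives
\begin{equation}\label{chain}
E\big[w(J)w(J')^{a/s-1}\big]\asymp\frac1{m_I}\Big(\frac{m_{J'}}{m_I}\Big)^{(a-s)\left(\frac1s-\frac a{2\beta}\right)}\le\frac1{m_I}.
\end{equation}

\noindent\textit{Proof of Claim \ref{blocks}.}
Put
\[
s_+=\min(p,\sqrt{2\beta}),\qquad s_-=\min(p^*,\sqrt{2\beta}),\qquad a_\pm=\max(s_\pm,1/\Psi).
\]
Then
\begin{equation}\label{psi}
\psi(p)=\frac{s_+}{2\beta}+\frac1{s_+}-\frac1p,\qquad\psi(p^*)=\frac{s_-}{2\beta}+\frac1{s_-}-\frac1{p^*}.
\end{equation}
Thus $\Psi\ge s_\pm/(2\beta)$, and so $s_\pm\le a_\pm\le2\beta/s_\pm$. One of $p,p^*$ is at least $2$, which gives $1/\Psi\le\max(\beta,\sqrt{2\beta})$. It follows that $a_-<\beta+1$.

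Consider a block $(I,I')$ and write $m=m_I$. Take $Z=Y$. Let $w_+$ be the weights on $I$ with sign $+$ and exponent $s_+$. Let $w_-$ be the weights on $I'$ with sign $-$ and exponent $s_-$.

We work on an event of high probability on which $\cG$ and the conclusions of Lemma \ref{good} hold, all the sums $D_I$ for both kinds of weights are $\preceq1$, and $e^{Y_I-Y_{I'}}\preceq1$ for all blocks. The last two properties follow from \eqref{tame}, using Lemma \ref{D} for the first and \eqref{Ymoments}, \eqref{cov} for the second.

Bound the unnormalized $\ell^p$ and $\ell^{p^*}$ norms by the $\ell^{s_+}$ and $\ell^{s_-}$ (quasi-)norms. Lemma \ref{good}(a), the inequality $n|I'|\ge m$ and \eqref{psi} give
\begin{equation}\label{Bbound}
B(I,I')\preceq m^\Psi\Big(\sum_{\text{leaves }J\subset I}w_+(J)\Big)^{1/s_+}\Big(\sum_{z_j\in I'}w_-(J(j))\,u_j^{s_-}\Big)^{1/s_-}.
\end{equation}
H\"older's inequality with the weights $w/\bar w$ reads
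\[
\Big(\sum w\,u^s\Big)^{a/s}\le\Big(\sum\frac w{\bar w}\Big)^{a/s-1}\sum w\,\bar w^{\,a/s-1}u^a .
\]
Apply it to both sums in \eqref{Bbound}, with $u=1$ in the first. In each case $\sum w/\bar w\preceq1$; for the sum over nodes we use Lemma \ref{good}(b). Replacing the maximum in $\bar w^{\,a/s-1}$ by a sum, we obtain $B(I,I')\preceq m^\Psi W_+^{1/a_+}W_-^{1/a_-}$, where
\begin{align*}
W_+&=\sum_{\text{leaves }J\subset I}\ \sum_{J\subset J'\subset I}w_+(J)\,w_+(J')^{a_+/s_+-1},\\
W_-&=\sum_{\text{leaves }J\subset I'}\ \sum_{J\subset J'\subset I'}w_-(J)\,w_-(J')^{a_-/s_--1}\sum_{z_j\in J}u_j^{a_-}.
\end{align*}
Since $a_\pm\Psi\ge1$, on our event
\begin{equation}\label{BW}
B(I,I')^{1/\Psi}\preceq m\,(1+W_+)(1+W_-).
\end{equation}

Now expand $E[\mathbf 1_\cG(1+W_+)(1+W_-)]$. By \eqref{Ymoments} and Proposition \ref{node}, in every term we may drop the sum over $z_j\in J$ and replace $Y$ by $X$, at the cost of a factor $n^{o(1)}$.

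In a far block, $\delta(J,Q)\asymp|I|$ for all $J\subset I$ and $Q\subset I'$. So an increment of $X$ inside $I$ and an increment inside $I'$ have covariance $O(1)$, and the expectations factor up to a constant. In a near block, all weights equal $1$. Each of $W_\pm$ has at most $m(K+1)$ terms, so \eqref{chain} gives
\[
E\big[\mathbf 1_\cG(1+W_+)(1+W_-)\big]\preceq1 .
\]
The sum of $m$ over all blocks is at most $6N(K+1)$. The claim follows from \eqref{BW} and Markov's inequality. \qed

\subsection{From blocks to norms and singular values}

We write $\tau_k(A)$ for the $k$th largest singular value of $A$. For $p=2$ we have $\tau_k(\cL)=1/\sigma_k$.

\begin{proposition}\label{upperprop}
With high probability, $\Lambda_{n,p}\preceq n^{\Psi_p}$, and $\tau_k(\cL)\preceq(n/k)^{\Psi_2}$ for all $k$.
\end{proposition}

\begin{proof}
If $P$ has degree less than $n$, then $\|P\|_p\le\varrho^{-n}\|P(\varrho\,\cdot)\|_p$. This is monotonicity of the integral means of $z^{n-1}P(1/z)$. It is therefore enough to study the operator
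\[
f\longmapsto(\cL f)(\varrho z)=\frac1n\sum_j\frac{\chi_n(\varrho z)}{\varrho z-z_j}\cdot\frac{n}{\chi_n'(z_j)}\,f_j .
\]
Split it according to the block containing $(z,z_j)$. We have $|\varrho z-z_j|\ge c|I|$ on a far block, and $|\varrho z-z_j|\ge1/n$ on a near one. By H\"older's inequality, each piece has norm $\preceq B(I,I')$. The sum of the pieces of one level has norm at most six times the largest of their norms, by the Schur test. There are $K+1$ levels, so Claim \ref{blocks} gives the first assertion.

Now let $p=2$. Each piece is within $1$, in norm, of an operator of rank $\preceq1$ supported on the same block. For a near block this follows from Lemma \ref{good}(b). For a far block, expand
\[
\frac1{\varrho z-z_j}=\sum_{l\ge0}\frac{(z_j-x_{I'})^l}{(\varrho z-x_{I'})^{l+1}} .
\]
As $|I|\le1/4$, the ratio of this series has modulus at most
\[
\frac{\sin(\pi|I|/2)}{\sqrt\varrho\,\sin(3\pi|I|/2)}\le\frac12 .
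\]
Keeping $R=\lceil\log^2n\rceil$ terms leaves an error of norm $O(2^{-R}B(I,I'))$, which is less than $1$.

Choose $h=n^{o(1)}\ge1$ which bounds all these ranks and satisfies $\sum B^{1/\Psi}\le nh$. Given $k$, let $t=(nh^2/k)^\Psi\ge1$. Fewer than $k/h$ blocks have $B>t$. Subtract their approximations, whose total rank is less than $k$. Every piece of what remains has norm $\preceq t$, and hence so does their sum.
\end{proof}

\section{The lower bounds}\label{lower}

\subsection{Typical arcs}

The next lemma is a form of a standard fact about logarithmically correlated Gaussian fields. We need it uniformly over arcs, and Lemma \ref{D} gives a short proof by the usual combination of second moments and concentration. We write $x_+=\max(x,0)$.

\begin{lemma}\label{typical}
Fix $1\le p\le\infty$ and a sign. Let $M_I$ be the $p$-mean of $e^{\pm(X_J-X_I)}$ over the leaves $J\subset I$. Then, uniformly in $I$,
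\[
E\big(\psi(p)\log m_I-\log M_I\big)_+=o(\log n).
\]
\end{lemma}

\begin{proof}
Use the weights of Section \ref{sums} with $Z=X$ and $s\le s_0:=\sqrt{2\beta}$, and let $S(s)$ be their sum over the leaves of $I$. We first show that
\begin{equation}\label{logS}
E|\log S(s)|=o(\log n).
\end{equation}
For a leaf $J$ we have $Ew(J)\asymp1/m_I$. Hence $E\log S(s)\le O(1)$.

Tilt the law by $w(J)$. For $J\subset J'\subset I$, the variable $\log w(J')$ is then Gaussian with variance $O(\log n)$ and mean
\[
\Big(\frac{s^2}{2\beta}-1\Big)\log\frac{m_I}{m_{J'}}+O(1)\le O(1).
\]
There are at most $K+1$ such arcs, so the tilted mean of $\log\bar w(J)$ is $O(\sqrt{\log n\log\log n})$. Jensen's inequality gives $ED_I\ge n^{-o(1)}$. Since $S(s)\ge D_I$, Lemma \ref{D} and the Paley--Zygmund inequality show that $S(s)\ge n^{-o(1)}$ with probability at least $n^{-o(1)}$.

As a function of independent standard Gaussians, $\log S(s)$ is Lipschitz with constant $O(\sqrt{\log n})$. Thus
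\[
P\big(|\log S(s)-E\log S(s)|\ge t\big)\le2e^{-ct^2/\log n}.
\]
This forces $E\log S(s)\ge-o(\log n)$, and \eqref{logS} follows.

If $p\le s_0$, then $\log M_I=\psi(p)\log m_I+\frac1p\log S(p)$, and we are done. If $p>s_0$, let $\xi$ be the maximum of $\pm(X_J-X_I)$ over the leaves of $I$. For $s<s_0$, comparing the two sums term by term gives
\[
\xi\ge\frac{s_0+s}{2\beta}\log m_I+\frac{\log S(s_0)-\log S(s)}{s_0-s}.
\]
Also $\log M_I\ge\xi-\frac1p\log m_I$ and $\psi(p)=s_0/\beta-1/p$. The expectation in the lemma is thus at most $\frac{s_0-s}{2\beta}\log n+o(\log n)$. Let $s\uparrow s_0$.
\end{proof}

For a dyadic arc $I$ which is not a leaf, let $I^-$ and $I^+$ be its first and second halves, counterclockwise. Define $b(I)$ as the $p$-mean of $e^{Y_J}$ over the leaves of $I^+$, multiplied by the $p^*$-mean of $e^{-Y_J}$ over the leaves of $I^-$. Since \eqref{coupling} holds for every $t$, we have $E\max_J|X_J-Y_J|=o(\log n)$. Also $X_{I^+}-X_{I^-}$ has bounded variance. Lemma \ref{typical} therefore gives, uniformly in $I$,
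\begin{equation}\label{blower}
E\big(\Psi_p\log m_I-\log b(I)\big)_+=o(\log n).
\end{equation}

\subsection{Test polynomials and a Cauchy matrix}

For each leaf $J$, consider the polynomial of degree $n-1$
\[
P_J(z)=\frac{\chi_n(z)/\chi_n(\zeta_J)-1}{N(z-\zeta_J)} .
\]
Its value at the node $z_j$ is $-1/(N(z_j-\zeta_J))$. The $N\times N$ matrix $(P_J(\zeta_{J'}))_{J',J}$ is therefore the composition of three maps:
\begin{itemize}
\item the matrix $\big(-1/(N(z_j-\zeta_J))\big)_{j,J}$, whose absolute row and column sums are $\preceq1$ with high probability, by Lemma \ref{good}(b);
\item the operator $\cL$;
\item evaluation at the points $\zeta_{J'}$.
\end{itemize}
With normalized counting measure on the leaves, the third map is bounded from $L^p$ to $\ell^p$. Indeed, $|P|^p$ is subharmonic, and the average of the Poisson kernels of the points $\zeta_{J'}$ is bounded on $\T$. For $p=\infty$ we use the maximum principle.

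Add $1/(N(\zeta_{J'}-\zeta_J))$ to each off-diagonal entry. This changes the matrix by $O(\log N)$ in every $\ell^p$ operator norm. Write $x_J=e^{2i\theta_J}$ with $0<\theta_J<\pi$. After multiplying rows and columns by numbers of modulus one, we reach a matrix $H$ with
\[
H_{J'J}=\frac{e^{Y_{J'}-Y_J}}{2(N-1)\sin(\theta_{J'}-\theta_J)},\qquad J'\ne J .
\]
We have $\Lambda_{n,p}\ge1$ and $\tau_k(\cL)\ge1/\|V\|$, so the added term can be absorbed. With high probability,
\begin{equation}\label{compare}
\|H\|_{p\to p}\preceq\Lambda_{n,p},\qquad\tau_k(H)\preceq\tau_k(\cL)\quad(1\le k\le N).
\end{equation}
For leaves $J'\subset I^+$ and $J\subset I^-$ we have $0<\sin(\theta_{J'}-\theta_J)\le\pi|I|$, so
\begin{equation}\label{entry}
H_{J'J}\ge\frac{e^{Y_{J'}}e^{-Y_J}}{2\pi m_I}.
\end{equation}

\noindent\textit{Proof of Theorem \ref{main1}.}
Take $I=\T$ in \eqref{entry}. The corresponding submatrix of $H$ dominates, entry by entry, a positive rank one matrix of norm $b(\T)/(4\pi)$. By \eqref{compare} and \eqref{blower}, $\Lambda_{n,p}\ge n^{\Psi_p-o(1)}$ with high probability. Proposition \ref{upperprop} is the matching upper bound. \qed

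\vspace{.25cm}

\noindent\textit{Proof of Theorem \ref{main2}.}
Let $p=2$ and $\Psi=\Psi_2$. In view of Proposition \ref{upperprop}, it remains to bound $\tau_i(\cL)$ from below.

Let $I_1,\dots,I_k$ be the arcs of a level $\nu$, in order, where $k=2^\nu$ and $1\le\nu<K$. Choose leaves $J_i\subset I_i^-$ and $J_i'\subset I_i^+$, and write $\theta_i$ and $\theta_i'$ for their angles. Then $\theta_1<\theta_1'<\theta_2<\dots<\theta_k'$. Cauchy's determinant formula gives
\[
\det\big(H_{J_i'J_l}\big)_{i,l}=\prod_iH_{J_i'J_i}\prod_{i<l}\frac{\sin(\theta_l'-\theta_i')\sin(\theta_l-\theta_i)}{\sin(\theta_l-\theta_i')\sin(\theta_l'-\theta_i)}\ \ge\ \prod_iH_{J_i'J_i}.
\]
The inequality holds because each denominator is positive, and its numerator exceeds it by $\sin(\theta_i'-\theta_i)\sin(\theta_l'-\theta_l)$.

Let $f_i$ be the unit vector proportional to $e^{Y_J}$ on the leaves of $I_i^+$ and zero elsewhere. Define $g_i$ in the same way from $e^{-Y_J}$ and $I_i^-$. Both families are orthonormal and have nonnegative entries. Expanding the determinant multilinearly and using \eqref{entry},
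\[
\prod_{i\le k}\tau_i(H)\ge\det\big(f_i^THg_l\big)_{i,l}\ge\prod_{i\le k}f_i^THg_i\ge\prod_{i\le k}\frac{b(I_i)}{4\pi}.
\]
By \eqref{compare}, \eqref{blower} and Markov's inequality, for any deterministic choice $\nu=\nu(n)$ we have with high probability
\[
\frac1k\sum_{i\le k}\log\tau_i(\cL)\ge\Psi\log\frac nk-o(\log n).
\]
By Proposition \ref{upperprop}, the average of the first $k/2$ terms is at most $\Psi\log(n/k)+o(\log n)$. Each remaining term is at most $\log\tau_{k/2}(\cL)$. Consequently
\begin{equation}\label{half}
\tau_{k/2}(\cL)\ge n^{-o(1)}(n/k)^\Psi\qquad\text{with high probability.}
\end{equation}

To treat all indices at once, fix an integer $M\ge2$ and apply \eqref{half} at the levels $\nu=\lceil lK/M\rceil$, $1\le l<M$. Given $i$, choose the first of these levels with $k/2\ge i$. Then $k=O(n^{1/M}i)$, and monotonicity gives
\[
\tau_i(\cL)\ge n^{-\Psi/M-o(1)}(n/i)^\Psi .
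\]
If there is no such level, then $n/i\le n^{1/M+o(1)}$. The same bound then follows from $\tau_i(\cL)\ge1/\|V\|$ and Lemma \ref{good}. Since $M$ is arbitrary, the theorem is proved. \qed

\section{Remarks and open problems}

Close pairs of nodes entered the estimates through the restriction $a<\beta+1$ in Proposition \ref{node}. The proof never needed a moment beyond $\max(\beta,\sqrt{2\beta})$. This is why the smallest gap does not affect the exponents for any $\beta$ or $p$.

Our results leave the factors $n^{o(1)}$ undetermined. For $\beta>2$, we conjecture that $n^{2/\beta}\sigma_1$ has a nondegenerate limit law. Its reciprocal should be a multiple of the norm of the Cauchy transform between the multiplicative chaos measures of $-2X$ and $2X$. For $\beta\le2$, and for the Lebesgue constant, the expansion of $\max|\chi_n|$ in \cite{CMN} suggests corrections by powers of $\log n$.

We have treated only the circle. On an interval the natural random nodes come from the $\beta$-Jacobi ensemble, which also has a model with independent coefficients \cite{KN}. The estimates of Section \ref{field} would have to be redone near the endpoints, and there the answer should depend on the Jacobi parameters. It would also be useful to know how fast $\beta$ must grow with $n$ for the Lebesgue constant to be $O(\log n)$.

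\end{document}
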